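\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmax}{p_{\max}}
\newcommand{\pmin}{p_{\min}}
\newcommand{\Ymax}{Y_{\max}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title{A short proof of topological consistency via kernel estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bobrowski, Mukherjee and Taylor recover the homology of a level set of a density or regression function from the map between two nested unions of balls. We give a short, elementary proof of their consistency theorem. It uses two properties of the sample, neither of which involves the level, and verifies them with one Laplace transform bound and one extra sample point. For densities we obtain the theorem as stated, with half the error bound. For regression, the original proof uses an unstated condition at the boundary of the support. We show that the theorem is false without a condition of this kind, and we prove it, with the original constant, under a weaker one.
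\end{abstract}

\section{Introduction}

Let $f:\R^d\to\R$ be a density or a regression function, and let $D_L=\{x: f(x)\ge L\}$. Estimating $D_L$ from a sample is a classical problem, closely tied to clustering \cite{Hartigan}. Two standard solutions are to threshold an estimate of $f$ \cite{CF} and to place small balls around sample points \cite{DW}. These can be accurate in volume or in Hausdorff distance and still have the wrong homology, because one misplaced ball may create a component or a hole.

Topological inference deals with this by comparing two nested approximations and keeping only the classes that pass from the smaller to the larger \cite{Robins,CL,CEH}. Bobrowski, Mukherjee and Taylor \cite{BMT} applied this idea to the union $\hat D_t$ of balls around those sample points where a kernel estimate of $f$ is at least $t$. Their main result \cite[Theorem 3.3]{BMT} says that the image of
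\[
\imath_*:H_*(\hat D_{L+\eps})\to H_*(\hat D_{L-\eps})
\]
is isomorphic to $H_*(D_L)$, with an explicit exponential bound on the probability of error. Related estimators of persistent homology are studied in \cite{CGOS,SR,Henneuse}. In the clustering literature, kernel level set estimates are controlled at many levels at once through sup-norm bounds from empirical process theory \cite{SST,WLR}. Those bounds need more from the kernel and do not supply the constants of \cite{BMT}. The original proof is the only one we know of the theorem in its quantitative form.

That proof inflates and deflates the level sets by tubes around their boundaries. It bounds false positives and false negatives against these sets by Bernstein's inequality, with a separate variance decomposition for regression. It then combines the false negative bound with a net to obtain coverage, and applies the result at each of the two thresholds.

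We keep the final step of \cite{BMT}, which is to read the homology from a chain of five nested sets, and we replace the route to that chain. The chain follows deterministically from two properties of the sample:
\begin{enumerate}
\item At each sample point, the kernel estimate is close to an average of nearby values of $f$.
\item No ball of radius $r$, the bandwidth, on which the sampling density is bounded below is empty.
\end{enumerate}
The first property reduces, in both models and for both tails, to the Laplace transform of one sum of kernel weights. A chord of the exponential function bounds this transform. The second property holds because one additional sample point would detect an empty ball with probability at least $1/n$. The tubes, the net and the variance calculations are no longer needed, and a single event serves all levels.

The individual devices are classical. The chord bound is in \cite{Hoeffding}, and in the density model our use of it is the usual derivation of Bernstein's inequality. Conditioning on the design is standard in kernel regression \cite{GKKW}. Measuring an uncovered region by testing a random point goes back to Robbins \cite{Robbins}; see also \cite{Hall}. We use no lemma of \cite{BMT}, and the only concentration result we quote is Hoeffding's inequality.

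The regression statement in \cite{BMT} needs a correction. Its proof uses a lower bound on the kernel mass that can fail near the boundary of the support, and the statement itself fails when the support has a cusp (Proposition~\ref{prop:cusp}). We therefore make a boundary condition explicit. Our condition is weaker than the one used in \cite{BMT}.

Section~\ref{sec:top} fixes the topological notation. Section~\ref{sec:results} describes the models and states the results. The proofs are in the Appendix.

\section{Topological preliminaries}\label{sec:top}

We write $H_*$ for unreduced singular homology over a field, in an arbitrary degree; see \cite{Hatcher}. Inclusions of spaces induce linear maps on homology, compatibly with composition. All balls $B_r(x)$ are closed, and $\omega_d$ is the volume of the unit ball.

Following \cite{BS}, a level is a \emph{homological regular value} of $f$ if it lies in an open interval $I$ such that $H_*(D_u)\to H_*(D_v)$ is an isomorphism, in every degree, for all $u\ge v$ in $I$. Any other level is a \emph{critical value}. If $[v,u]$ contains no critical value, then
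\begin{equation}\label{eq:crit}
H_*(D_u)\to H_*(D_v)\quad\text{is an isomorphism.}
\end{equation}
Indeed, by compactness $[v,u]$ can be cut into finitely many subintervals, each inside one such $I$, and the resulting isomorphisms compose.

\section{Statistical model and main results}\label{sec:results}

The kernel is assumed to satisfy the following condition.
\begin{itemize}
\item[(C1)] $K:\R^d\to[0,1]$ is measurable, vanishes outside $B_1(0)$, and has $K(0)=1$ and $C_K=\int K>0$.
\end{itemize}
In particular $C_K\le\omega_d$. Write $K_r(x)=K(x/r)$. In both models below, $X_1,\dots,X_n$ are i.i.d.\ with a density $p$ such that $\pmax=\sup p<\infty$, and we put
\[
\mu(x)=\int K_r(x-y)\,p(y)\,dy\in[0,1].
\]

\emph{Density estimation.} Here $f=p$, the sets $D_t$ are bounded for $t>0$, and
\[
\hat f_n(x)=\frac{1}{C_Knr^d}\sum_{j=1}^nK_r(x-X_j).
\]

\emph{Regression.} Here the pairs $(X_j,Y_j)$ are i.i.d., $f(x)=\E\{Y_1\mid X_1=x\}$, and
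\[
\hat f_n(x)=\frac{\sum_{j=1}^nY_jK_r(x-X_j)}{\sum_{j=1}^nK_r(x-X_j)}.
\]
The data say nothing about $f$ outside $\supp p$. So, as is implicit in \cite{BMT}, the level sets under study are taken to lie in $\supp p$. This is automatic if $f$ is set to zero elsewhere. We use two further conditions in this model.
\begin{itemize}
\item[(C2)] $\supp p$ is compact, $\pmin=\inf_{\supp p}p>0$, and $|Y_j|\le\Ymax$ almost surely.
\item[(C3)] There is $\theta\in(0,1]$ such that $\mu(x)\ge\theta\pmin C_Kr^d$ for all $x\in\supp p$ and all small $r$.
\end{itemize}
Condition (C2) is from \cite{BMT}. Condition (C3) is not listed there, but the proof in \cite{BMT} uses it with $\theta=1$, in the form $p_r(x)\ge\pmin C_Kr^d$. We return to it in Section~\ref{sec:boundary}. The smoothness of $K$ and the tameness of $p$, which are also assumed in \cite{BMT}, will not be needed.

In either model, the estimator is
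\[
\hat H_*(L,\eps;n)=\im\bigl(\imath_*:H_*(\hat D_{L+\eps})\to H_*(\hat D_{L-\eps})\bigr),
\qquad\text{where}\quad
\hat D_t=\bigcup_{i:\,\hat f_n(X_i)\ge t}B_r(X_i).
\]
Throughout the paper $\delta=\eps/2$. The following standing assumption of \cite{BMT} holds, for example, when $f$ is continuous.

\begin{definition}\label{def:reg}
The level $L$ is \emph{$\eps$-regular} if, for both $t=L+\eps$ and $t=L-\eps$,
\[
\partial D_{t+\eps}\cap\partial D_{t+\delta}=\partial D_{t-\delta}\cap\partial D_{t-\eps}=\varnothing .
\]
\end{definition}

The exponent in our bound is
\begin{equation}\label{eq:c}
c=\frac{\delta^2C_K}{3\pmax+\delta}\quad\text{(density)},
\qquad
c=\frac{\theta\,\delta^2\pmin C_K}{2(\Ymax^2+\delta^2)}\quad\text{(regression)}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume \textup{(C1)}, and for regression also \textup{(C2)} and \textup{(C3)}. Let $0<\eps<L/2$, let $L$ be $\eps$-regular, and suppose that $[L-2\eps,L+2\eps]$ contains no critical value of $f$. If $r\to0$ and $nr^d\to\infty$, then for all large $n$,
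\[
\P\bigl(\hat H_*(L,\eps;n)\cong H_*(D_L)\text{ in every degree}\bigr)\ge1-3ne^{-cnr^d}.
\]
In particular, this probability tends to $1$ if $nr^d\ge D\log n$ with $D>1/c$.
\end{theorem}

The bound in \cite[Theorem 3.3]{BMT} is $1-6ne^{-C^\star_\delta nr^d}$, with convergence for $D>1/C^\star_\delta$. For densities, $C^\star_\delta$ equals our $c$. For regression,
\begin{equation}\label{eq:Cstar}
C^\star_\delta=\frac{\delta^2\pmin^2C_K}{3(\Ymax^2+\delta^2)\pmax+2\delta\pmin(\Ymax+\delta)}
\le\frac{\delta^2\pmin C_K}{3(\Ymax^2+\delta^2)},
\end{equation}
so $c\ge\frac32\theta C^\star_\delta$. Theorem~\ref{thm:main} therefore contains the original statement for densities. It also contains the original statement for regression whenever $\theta\ge2/3$, and in particular in the case $\theta=1$ covered by the original proof.

\begin{remark}
Apart from the range of $r$ in (C3), the proof needs only $cnr^d\ge3(2d)^d$ and $2r<\Delta$, where $\Delta$ is the distance between level sets defined in \eqref{eq:Delta}. The event on which it works does not depend on $L$. Hence the conclusion holds simultaneously, with the same probability, for all levels that satisfy the hypotheses and have $\Delta>2r$.
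\end{remark}

\subsection{The boundary of the support}\label{sec:boundary}

The two propositions here concern regression only and are not used in the proof of Theorem~\ref{thm:main}. The first shows that (C3) cannot simply be dropped.

\begin{proposition}\label{prop:cusp}
There is a regression model in $\R^2$ that satisfies all the stated hypotheses of \textup{\cite[Theorem 3.3]{BMT}}, with $nr^2=n^{1/3}$, for which $\P(\hat H_0(L,\eps;n)\cong H_0(D_L))$ does not tend to $1$.
\end{proposition}

Condition (C3) is mild. If $K$ is continuous at $0$, it holds with some $\theta$ whenever the support is \emph{standard} \cite{CF}, meaning that it occupies a fixed fraction of every small ball centred in it. For a radial kernel one can take any $\theta<1/2$ for a domain with $C^1$ boundary, and $\theta=1/4$ for a square, which is the design in the regression simulations of \cite{BMT}. Theorem~\ref{thm:main} gives consistency in all these cases. The second proposition shows that the original constant also survives for such smooth domains and squares.

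\begin{proposition}\label{prop:const}
In the regression model, if $\theta\ge1/25$, then Theorem~\ref{thm:main} holds with $C^\star_\delta$ in place of $c$.
\end{proposition}

\section{Conclusion}

The estimator of \cite{BMT} is correct as soon as the kernel estimate is near a local average at the sample points and the sample leaves no empty ball of radius $r$ where the density is bounded below. Each failure can be detected at a single random point, which is why first moment bounds suffice. For densities this gives the original theorem with no added hypothesis. For regression a boundary condition is unavoidable. We have not tried to find the smallest $\theta$ for which the original constant remains valid.

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\setcounter{subsection}{0}
\section*{Appendix: Proofs}

\subsection{Some definitions and lemmas}

For each sample point define
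\[
\bar f_i=\frac{\mu(X_i)}{C_Kr^d}\quad\text{(density)},
\qquad
\bar f_i=\frac{\sum_jf(X_j)K_r(X_i-X_j)}{\sum_jK_r(X_i-X_j)}\quad\text{(regression)}.
\]
In both cases $\bar f_i$ is a weighted average of values of $f$ on $B_r(X_i)$. Let $m=\eps$ for densities and $m=\pmin$ for regression. The two properties described in the Introduction are:
\begin{itemize}
\item[(G1)] $|\hat f_n(X_i)-\bar f_i|<\delta$ for every $i$.
\item[(G2)] Every ball of radius $r$ on which $p\ge m$ contains a sample point.
\end{itemize}
Finally, with the convention that the distance to the empty set is infinite, put
\begin{equation}\label{eq:Delta}
\Delta=\min_{t=L\pm\eps}\ \min\bigl\{\dist(D_{t+\eps},D_{t+\delta}^c),\ \dist(D_{t-\delta},D_{t-\eps}^c)\bigr\}.
\end{equation}

\begin{lemma}\label{lem:chain}
We have $\Delta>0$. If $2r<\Delta$ and \textup{(G1)} and \textup{(G2)} hold, then $D_{t+\eps}\subset\hat D_t\subset D_{t-\eps}$ for $t=L\pm\eps$.
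\end{lemma}

\begin{lemma}\label{lem:G1}
If $cnr^d\ge6$, then \textup{(G1)} fails with probability at most $2ne^{-cnr^d}$.
\end{lemma}

\begin{lemma}\label{lem:G2}
If $0<a\le m\omega_d/2$ and $anr^d\ge(2d)^d$, then \textup{(G2)} fails with probability at most $ne^{-anr^d}$.
\end{lemma}

\subsection{Proving the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:c}, $c\le mC_K/2\le m\omega_d/2$ in both models, so Lemma~\ref{lem:G2} applies with $a=c$. For large $n$, the three lemmas show that with probability at least $1-3ne^{-cnr^d}$,
\[
D_{L+2\eps}\subset\hat D_{L+\eps}\subset D_L\subset\hat D_{L-\eps}\subset D_{L-2\eps}.
\]
These inclusions induce maps
\[
H_*(D_{L+2\eps})\to H_*(\hat D_{L+\eps})\xrightarrow{\ \alpha\ }H_*(D_L)\xrightarrow{\ \beta\ }H_*(\hat D_{L-\eps})\to H_*(D_{L-2\eps}).
\]
By \eqref{eq:crit}, the first two maps compose to an isomorphism, and so do the last two. Hence $\alpha$ is surjective and $\beta$ is injective. Since $\imath_*=\beta\circ\alpha$, we get $\im\imath_*=\im\beta\cong H_*(D_L)$. If $nr^d\ge D\log n$ with $cD>1$, the error bound is at most $3n^{1-cD}\to0$.
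\end{proof}

\subsection{Proving the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Each distance in \eqref{eq:Delta} has the form $\dist(A,B^c)$ with $A\subset B$ and $A$ bounded. If it were zero, the closures of $A$ and $B^c$ would share a point. That point would lie in $\partial A\cap\partial B$, contrary to Definition~\ref{def:reg}. So $\Delta>0$.

Let $x\in D_{t+\eps}$. Since $2r<\Delta$, we have $f\ge t+\delta$ on $B_{2r}(x)$. It follows that $p\ge m$ there: for densities because $t+\delta>\eps$, and for regression because $D_{t+\delta}\subset\supp p$. By (G2), some $X_i$ lies in $B_r(x)$. Then $B_r(X_i)\subset B_{2r}(x)$, so $\bar f_i\ge t+\delta$, and (G1) gives $\hat f_n(X_i)>t$. Hence $x\in\hat D_t$.

Now let $x\in\hat D_t$, say $x\in B_r(X_i)$ with $\hat f_n(X_i)\ge t$. By (G1), $\bar f_i>t-\delta$, so $B_r(X_i)$ meets $D_{t-\delta}$. Thus $x$ is within $2r<\Delta$ of $D_{t-\delta}$, and therefore $x\in D_{t-\eps}$.
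\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:G1}]
By a union bound it suffices to show that (G1) fails at $i=1$ with probability at most $2e^{-cnr^d}$. We condition throughout on $X_1=x\in\supp p$, and write
\[
k_j=K_r(x-X_j),\qquad S=\sum_{j=1}^nk_j,\qquad\mu=\mu(x).
\]
Then $k_1=1$, and the other $k_j$ are independent, lie in $[0,1]$ and have mean $\mu$. Convexity gives $e^{sk}\le1+k(e^s-1)$ for $k\in[0,1]$ and real $s$. So $\E e^{sk_j}\le e^{\mu(e^s-1)}$ for $j\ge2$. For the term $j=1$, note that $s\le s_++\mu(e^s-1)$, where $s_+=\max(s,0)$. Therefore
\begin{equation}\label{eq:laplace}
\E e^{sS}\le\exp\bigl(s_++n\mu(e^s-1)\bigr)\qquad\text{for all }s\in\R .
\end{equation}

\emph{Density estimation.} Put $N=C_Knr^d$. Then $\hat f_n(X_1)-\bar f_1=(S-n\mu)/N$ and $n\mu\le\pmax N$. Take $s=\pm\lambda$ with $\lambda=3\delta/(3\pmax+\delta)<3$. Since $l!\ge2\cdot3^{l-2}$ for $l\ge2$, the exponential series gives
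\[
e^s-1-s\le\frac{\lambda^2}{2(1-\lambda/3)}=\frac{\lambda\delta}{2\pmax}.
\]
So \eqref{eq:laplace} yields $\E e^{s(S-n\mu)}\le e^{3+\lambda\delta N/2}$. By Markov's inequality and $cnr^d\ge6$,
\[
\P(|S-n\mu|\ge\delta N)\le2e^{3-\lambda\delta N/2}=2e^{3-\frac32cnr^d}\le2e^{-cnr^d}.
\]

\emph{Regression.} Hoeffding's inequality \cite[Theorem 2]{Hoeffding} states that independent variables with $|Z_j|\le b_j$ satisfy
\[
\P\Bigl(\Bigl|\sum_j(Z_j-\E Z_j)\Bigr|\ge v\Bigr)\le2\exp\Bigl(-v^2\Big/2\sum_jb_j^2\Bigr)\qquad(v>0).
\]
Fix $\eta>0$ and put $u=\eta^2/(2\Ymax^2)$. Apply the inequality given $X_1,\dots,X_n$, with $Z_j=k_jY_j$ and $v=\eta S$. Since $\sum_jk_j^2\le S$, the conditional probability that $|\hat f_n(X_1)-\bar f_1|\ge\eta$ is at most $2e^{-uS}$. Now \eqref{eq:laplace} at $s=-u$, together with $1-e^{-u}\ge u/(1+u)$, gives
\begin{equation}\label{eq:reg}
\P\bigl(|\hat f_n(X_1)-\bar f_1|\ge\eta\bigm|X_1=x\bigr)\le2\exp\Bigl(-\frac{n\mu(x)\,\eta^2}{2\Ymax^2+\eta^2}\Bigr).
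\end{equation}
For $\eta=\delta$, the right side is at most $2e^{-cnr^d}$ by (C3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:G2}]
Let $\rho=r-r/(2d)$, so that $\rho^d\ge r^d/2$ by Bernoulli's inequality. Draw one more point $X_0$ from $p$, independently of the sample. Let $E$ be the event that $B_\rho(X_0)$ has $p$-mass at least $ar^d$ and contains none of $X_1,\dots,X_n$. Conditioning on $X_0$ shows that $\P(E)\le e^{-anr^d}$.

Suppose that the sample violates (G2) at a ball $B_r(x)$. If $X_0\in B_{r/(2d)}(x)$, then $B_\rho(X_0)\subset B_r(x)$. This smaller ball is then empty and has mass at least $m\omega_d\rho^d\ge ar^d$, so $E$ occurs. Hence, for every sample that violates (G2),
\[
\P(E\mid X_1,\dots,X_n)\ge m\omega_d\Bigl(\frac{r}{2d}\Bigr)^d\ge\frac1n .
\]
By Markov's inequality, such samples have probability at most $n\P(E)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

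\subsection{Proving the propositions on the boundary}

\begin{proof}[Proof of Proposition~\ref{prop:cusp}]
Let $X=(U,V)$ be uniform on $\{(u,v):0\le u\le1,\ 0\le v\le u^2\}$, so that $\P(U\le z)=z^3$ for $z\in[0,1]$. Let $Y$ be independent of $X$ and uniform on $[-1,1]$. Take any kernel allowed in \cite{BMT}, and set $L=1/2$, $\eps=1/8$ and $r=n^{-1/3}$. Condition (C2) holds, and $p$ is tame because each of its level sets is empty or contractible. Since $f=0$, every positive level set of $f$ is empty. So $L$ is $\eps$-regular, there is no positive critical value, and $H_0(D_L)=0$.

Consider the event that some $i$ has $U_i\le r$ and $Y_i\ge5/8$, while $U_j>2r$ for all $j\ne i$. For $n>8$ its probability is
\[
n\cdot r^3\cdot\tfrac3{16}\cdot(1-8r^3)^{n-1}\longrightarrow\tfrac3{16}e^{-8}>0 .
\]
On this event $B_r(X_i)$ contains no other sample point, so $\hat f_n(X_i)=Y_i\ge L+\eps$. Thus $\hat D_{L+\eps}$ is nonempty, and $\hat H_0(L,\eps;n)\ne0$.
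\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:const}]
Write $C=C^\star_\delta$, and take $n$ so large that $4r<\Delta$. Call $X_i$ \emph{inner} if $B_r(X_i)\subset\supp p$, and \emph{outer} otherwise. At an inner point $\mu\ge\pmin C_Kr^d$. So by \eqref{eq:reg} and \eqref{eq:Cstar}, (G1) fails there with conditional probability at most $2e^{-Cnr^d}$.

The ball around an outer point meets $D_{L-2\eps}^c$, so all of it lies at distance more than $2r$ from $D_{L-3\delta}$. In particular $\bar f_i<L-3\delta$. Hence $\hat f_n(X_i)\ge L+\eps$ requires both $|\hat f_n(X_i)-\bar f_i|\ge5\delta$ and $\Ymax\ge L+\eps>5\delta$. By \eqref{eq:reg} with $\eta=5\delta$, (C3) and \eqref{eq:Cstar}, this has conditional probability at most
\[
2\exp\Bigl(-\frac{25\theta\,\delta^2\pmin C_Knr^d}{3\Ymax^2}\Bigr)\le2e^{-Cnr^d}.
\]
Lemma~\ref{lem:G2} applies with $a=C$. So, for large $n$, with probability at least $1-3ne^{-Cnr^d}$, property (G2) holds, (G1) holds at all inner points, and no outer point has $\hat f_n(X_i)\ge L+\eps$.

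On this event let $M$ be the union of the balls of $\hat D_{L-\eps}$ that have inner centres. In the proof of Lemma~\ref{lem:chain}, the point supplied by (G2) is always inner. That proof therefore gives
\[
D_{L+2\eps}\subset\hat D_{L+\eps}\subset D_L\subset M\subset D_{L-2\eps},
\]
and it shows that $M$ lies within $2r$ of $D_{L-3\delta}$. So $M$ is disjoint from the balls around outer points. It is thus open and closed in $\hat D_{L-\eps}$, and $H_*(M)\to H_*(\hat D_{L-\eps})$ is injective. By \eqref{eq:crit}, $H_*(D_L)\to H_*(M)$ is injective and $H_*(\hat D_{L+\eps})\to H_*(D_L)$ is surjective. We conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
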